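\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\supp}{\operatorname{supp}}

\title[Realizing measured laminations]{A direct proof of the realization theorem for quadratic differentials on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of \v Sari\'c says that a measured lamination on a Riemann surface $X=\D/\Gamma$ comes from a unique finite-area holomorphic quadratic differential exactly when it comes from a partial measured foliation with finite Dirichlet integral. We prove it by a single minimization, which is the same for all Fuchsian groups and does not use the Hubbard--Masur theorem. The main point is that the energy on $X$ controls the boundary values on the circle at infinity.

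We also give a short proof of \v Sari\'c's square-summability criterion for surfaces with bounded geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\D/\Gamma$ be a Riemann surface, where $\Gamma$ is a torsion-free Fuchsian group acting on the unit disk $\D$. The group may be trivial, infinitely generated or of the second kind. We write $A(X)$ for the space of holomorphic quadratic differentials $\varphi$ with finite area $\|\varphi\|=\int_X|\varphi|$. Pulling the horizontal trajectories of $\varphi\in A(X)$ tight produces a measured geodesic lamination $\mu_\varphi$, and we say that $\varphi$ \emph{realizes} $\mu_\varphi$.

For compact $X$, Hubbard and Masur \cite{HM} showed that every measured lamination is realized by exactly one differential. Other proofs are due to Kerckhoff \cite{Kerckhoff} and Wolf \cite{Wolf}. For general $X$ the map $\varphi\mapsto\mu_\varphi$ is still injective (see \cite{MS-heights}, \cite{S-heights}), but it need not be onto. \v Sari\'c found its image, first for $\Gamma$ of the first kind \cite[Theorem 1.6]{S-first} and then for all $\Gamma$ \cite[Theorem 1.1]{S}.

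\begin{thm}[\v Sari\'c]
\label{thm:main}
Let $\mu$ be a measured lamination on $X=\D/\Gamma$. There is $\varphi\in A(X)$ with $\mu_\varphi=\mu$ if and only if some partial measured foliation with finite Dirichlet integral realizes $\mu$. The differential $\varphi$ is unique.
\end{thm}

The known proof reaches $X$ through two approximations. In \cite{S-first}, a surface of the first kind is exhausted by finite subsurfaces, the Hubbard--Masur theorem is applied to their doubles, and the limit is identified by its heights. In \cite{S}, a general surface is doubled along its border and punctured at more and more border points. This second limit is identified using Strebel's theory of heights and totally regular trajectories in the disk. Uniqueness is quoted from \cite{S-heights}.

We work on $X$ itself and use none of these results (see Theorems \ref{thm:exist} and \ref{thm:unique}). A foliation realizing $\mu$ tells each point $z\in\D$ on which side of each leaf it lies. We keep only this information. For a box $B$ of oriented geodesics, let $v_B(z)$ be the measure of the leaves in $B$ that have $z$ on their left. Existence takes three steps.
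\begin{enumerate}
\item Near the two arcs of the circle that lie to the left and to the right of $B$, the Dirichlet integral of $v_B$ is bounded in terms of the energy on $X$. We can therefore prescribe $v_B$ on these arcs and minimize the energy.
\item The Hopf differential $\varphi$ of a minimizer is holomorphic, and $v_B$ is constant on its horizontal trajectories. The boundary values force $\mu\le\mu_\varphi$.
\item If $\mu\ne\mu_\varphi$, discarding the surplus trajectories would lower the energy.
\end{enumerate}

The closest earlier argument is Wolf's \cite{Wolf}, who obtained the differential on a compact surface from a harmonic map to the $\mathbb R$-tree dual to $\mu$. Our maps are maps to that tree in disguise, its points being described by choices of half-spaces as in the theory of measured walls \cite{CDH}. For the Dirichlet principle for foliations see Gardiner--Lakic \cite{GL} and \v Sari\'c--Shima \cite{SShima}. Sagman and \v Sari\'c \cite{SagS} have recently studied harmonic maps to trees on surfaces of infinite area, including their traces when $X=\D$; they refer to \cite{S-first,S} for Theorem \ref{thm:main}. What we add is the boundary condition in step (1) and its use in steps (2) and (3). It also removes the need for the regularity theory of harmonic maps and for an analysis of folding. Our proof of uniqueness is a version of the length-area argument of Marden--Strebel \cite{MS-heights} and of Minsky's inequality \cite{Minsky}.

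\vskip .2 cm

When $X$ has bounded geometry, \cite[Theorem 1.2]{S} turns Theorem \ref{thm:main} into a condition on intersection numbers (see \cite{BDS} for an extension that allows short cuffs). We prove this result as well, replacing the construction with annuli and rectangles by one linear function in each corner of a triangulation (see \S\ref{sec:bounded}).

\begin{thm}[\v Sari\'c]
\label{thm:bounded}
Let $X$ have bounded geometry, and let $\{\gamma_k\}$ be simple closed geodesics that partition $X$ into bounded shapes, for instance the curves $\alpha_n,\beta_n,\beta_s$ of \cite{S}. A measured lamination $\mu$ with no leaf running into a puncture is realized by a (unique) $\varphi\in A(X)$ if and only if
$$
\sum_k i(\gamma_k,\mu)^2<\infty .
$$
\end{thm}

The convention about punctures is implicit in \cite{S}, and it is needed (see Remark \ref{rem:puncture}).

\section{Preliminaries}
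\label{sec:prelim}

Differentials and conformal metrics on $X$ are identified with their $\Gamma$-invariant lifts to $\D$. Gradients, lengths $ds$ and areas $dA$ are Euclidean unless we say otherwise.

An oriented geodesic $g$ is an ordered pair of distinct points of $S^1$. We write $\bar g$ for its reverse and $H_g$ for the open half-plane on its left. A \emph{measured lamination} $\mu$ is a $\Gamma$-invariant, locally finite measure on unoriented geodesics whose support consists of pairwise disjoint geodesics, the \emph{leaves}. We also regard $\mu$ as a measure on oriented geodesics, giving each orientation the full weight.

A \emph{box} is a set $B=I\times J$ of oriented geodesics, where $I$ and $J$ are disjoint closed arcs of $S^1$. The two components of $S^1\setminus(I\cup J)$ are the \emph{left side} and the \emph{right side} of $B$, according to their position relative to its geodesics. We fix countably many boxes $B_k$ whose interiors cover the space of oriented geodesics.

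A \emph{crosscut} is a locally rectifiable simple arc $c$ in $\D$ whose ends converge to two distinct points of $S^1$. The geodesic with the same endpoints is denoted by $c^*$.

A \emph{partial measured foliation} \cite[\S2]{S} is given by functions $v_i$ without critical points on closed Jordan domains $U_i\subset X$, with $v_i=\pm v_j+const$ on overlaps. The domains need not cover $X$. Its trajectories are made of level arcs, its transverse measure is $|dv_i|$, and its Dirichlet integral is the integral of $|\nabla v_i|^2$ over $\bigcup U_i$. It \emph{realizes} $\mu$ if all but countably many of its lifted trajectories are crosscuts, and $c\mapsto c^*$ carries the transverse measure to $\mu$. We use only the following features of such a foliation.

\begin{definition}
A \emph{crosscut family} is a $\Gamma$-invariant set of pairwise disjoint crosscuts, with an invariant measure $\sigma$ and a conformal metric $\rho|dz|$ on $X$ such that
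\begin{equation}
\label{eq:coarea}
\int\Big(\int_c f\,ds\Big)d\sigma(c)\le\int_{\D}f\rho\,dA
\end{equation}
for all Borel functions $f\ge0$. Its \emph{Dirichlet integral} is $\int_X\rho^2dA$. It \emph{realizes} $\mu$ if $c\mapsto c^*$ carries $\sigma$ to $\mu$.
\end{definition}

By the coarea formula, a partial measured foliation realizing $\mu$ gives a crosscut family realizing $\mu$, with $\rho=|\nabla v_i|$ on $U_i$ and $\rho=0$ elsewhere. All our families are parametrized by countably many transversals, and measurability refers to this parametrization.

Let $0\ne\varphi\in A(X)$. Away from its zeros, $\varphi=dw^2$ in a \emph{natural parameter} $w=x+iy$. A horizontal or vertical trajectory in $\D$ is \emph{regular} if it does not run into a zero; all but countably many are regular. We need two classical facts.
\begin{enumerate}
\item[(T1)] A horizontal and a vertical trajectory in $\D$ meet at most once (Strebel \cite[\S14]{Strebel}).
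\item[(T2)] Every regular trajectory in $\D$ is a crosscut (Marden--Strebel \cite{MS-ends}).
\end{enumerate}
The second fact is what makes $\mu_\varphi$ well defined. The regular horizontal trajectories, with the transverse measure $\sigma_\varphi=|dy|$ and $\rho=|\varphi|^{1/2}$, form a crosscut family with equality in (\ref{eq:coarea}), and $\mu_\varphi$ is the image of $\sigma_\varphi$ under $c\mapsto c^*$. The vertical trajectories carry the measure $\sigma_{-\varphi}$. We put $\mu_0=0$.

From analysis we use the theorem of Rellich, the trace theorem, Weyl's lemma, and the chain rule in the following form (see \cite[Theorem 6.19]{LL}, \cite[Theorem 2.1.11]{Ziemer}). If $v\in W^{1,2}_{loc}$, then $\nabla v=0$ a.e.\ on the preimage of any null subset of $\mathbb R$. If $\Phi$ is Lipschitz, then $\nabla(\Phi\circ v)=\Phi'(v)\nabla v$ a.e., the right-hand side being $0$ where $\nabla v=0$.

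\section{Maps with prescribed boundary values}
\label{sec:maps}

In this section, $\mu$ is a fixed measured lamination on $X$. When $\Gamma$ is infinite, a non-trivial foliation lifts to one with infinite Dirichlet integral on $\D$. Our first lemma shows that the part belonging to one box has finite Dirichlet integral near the sides of that box.

\begin{lem}
\label{lem:key}
Let $B=I\times J$ be a box and let $N\subset\overline{\D}\setminus(I\cup J)$ be compact. There is $M=M(B,N)$ with the following property. Let $\ell$ be a measurable equivariant map from an invariant subset of $\D$ to the unoriented geodesics, and let $N_\ell$ be the set of $z\in N$ for which $\ell(z)$ joins $I$ to $J$. Then every conformal metric $\rho|dz|$ on $X$ satisfies
$$
\int_{N_\ell}\rho^2dA\le M\int_X\rho^2dA .
$$
\end{lem}

\begin{proof}
The hyperbolic orthogonal projection of $z$ onto $g$ is a continuous $\D$-valued function of $(z,g)\in N\times B$. Its values therefore lie in a compact set $K\subset\D$. Let $p(z)$ be the projection of $z$ onto $\ell(z)$. The map $p$ is equivariant and sends $N_\ell$ into $K$. Hence each orbit meets $N_\ell$ in at most $M=\#\{\gamma\in\Gamma:\gamma K\cap K\ne\emptyset\}$ points.
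\end{proof}

For example, $\mu_\varphi$ is locally finite for $\varphi\in A(X)$. Indeed, let $\ell(z)=c^*$ for $z$ on the horizontal trajectory $c$, let $3\delta=\operatorname{dist}(I,J)$, and let $N$ be the complement of the open $\delta$-neighborhood of $I\cup J$. A trajectory from $I$ to $J$ has length at least $\delta$ in $N$, so $\delta\mu_\varphi(B)\le\int_{N_\ell}|\varphi|^{1/2}dA<\infty$.

\subsection{Positions}
For a measure $\nu$ on oriented geodesics, let $\bar\nu$ be its image under reversal. Let $O$ be the set of pairs $(g,h)$ of oriented leaves with $h\ne\bar g$ and $H_g\cap H_h=\emptyset$. This set is open among pairs of leaves. Indeed, of the four intersections of half-planes determined by two distinct leaves exactly one is empty, and the other three stay non-empty under small perturbations.

\begin{definition}
A \emph{position} is a measure $\nu$ on oriented geodesics such that
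$$
\nu+\bar\nu=\mu\qquad\text{and}\qquad(\nu\times\nu)(O)=0 .
$$
It \emph{lies on} the leaf $g$ if both $g$ and $\bar g$ belong to $\supp\nu$.
\end{definition}

The model is the restriction of $\mu$ to $\{g:z\in H_g\}$, for a point $z$ off the leaves. Since $O$ is open, the second condition says that no two leaves of $\supp\nu$ form a pair in $O$. In particular, a position lies on at most one unoriented leaf.

The leaves in a box $B$ have nested half-planes. Write $g<h$ if $H_h\subsetneq H_g$. Intersecting with a geodesic that joins the two sides identifies these leaves with a compact subset of $\mathbb R$. So there is a non-decreasing map $g_B:(0,\mu(B))\to B$ that carries Lebesgue measure to $\mu|_B$. It has at most countably many discontinuities.

\begin{lem}
\label{lem:position}
Let $\nu$ be a position and $t=\nu(B)$. Then $\nu|_B$ is the image under $g_B$ of Lebesgue measure on $(0,t)$. If $0<t<\mu(B)$ and $g_B$ is continuous at $t$, then $\nu$ lies on $g_B(t)$.
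\end{lem}

\begin{proof}
Suppose $g<h$ and $h\in\supp\nu$. Then $(\bar g,h)\in O$, so $\bar g\notin\supp\nu$. This means that $g$ is not in the support of $\bar\nu=\mu-\nu$. Thus, within $B$, the support of $\nu$ precedes that of $\mu-\nu$, with at most one leaf in common. This is the first claim. At a point of continuity, $g_B(t)$ belongs to both supports, which is the second.
\end{proof}

\subsection{Energy}
A \emph{position map} $u$ assigns a position $u_z$ to almost every $z\in\D$, so that $u_{\gamma z}=\gamma_*u_z$ for $\gamma\in\Gamma$, and so that for each box $B$ the function
$$
v_B(z)=u_z(B)
$$
belongs to $W^{1,2}_{loc}(\D)$. Let $\ell(z)$ be the unoriented leaf on which $u_z$ lies, if there is one.

\begin{lem}
\label{lem:gradient}
There is a measurable vector field $\nabla u$, defined up to sign at each point, such that for each box $B=I\times J$ and almost every $z$,
$$
\nabla v_B(z)=\begin{cases}\pm\nabla u(z)&\text{if $\ell(z)$ joins $I$ to $J$,}\\ 0&\text{otherwise.}\end{cases}
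$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:position} and the chain rule, $\ell=g_B\circ v_B$ a.e.\ on $\{\nabla v_B\ne0\}$. This gives the second case.

For a Borel set $A\subset B$, the same lemma gives $u_z(A)=\Phi(v_B(z))$, where $\Phi(t)=\int_0^t\mathbf 1_A(g_B(\tau))\,d\tau$. So the gradient of $u_z(A)$ equals $\nabla v_B$ a.e.\ on the set where an orientation of $\ell(z)$ lies in $A$. Taking $A=B\cap B'$ in each of two boxes shows that $\nabla v_B=\nabla v_{B'}$ a.e.\ on the set where an orientation of $\ell(z)$ lies in both. Reversing a box replaces $v_B$ by $\mu(B)-v_B$. We may therefore put $\nabla u(z)=\pm\nabla v_{B_k}(z)$ for any $B_k$ containing an orientation of $\ell(z)$, and $\nabla u(z)=0$ if $\ell(z)$ is undefined.
\end{proof}

This description of $\pm\nabla u=\pm(\partial_xu,\partial_yu)$ is $\Gamma$-invariant. Thus the \emph{Hopf differential} and the \emph{energy}
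$$
\varphi_u=(\partial_yu+i\,\partial_xu)^2dz^2,\qquad E(u)=\int_X|\nabla u|^2dA=\int_X|\varphi_u|
$$
are well defined on $X$. Lemmas \ref{lem:key} and \ref{lem:gradient} give
\begin{equation}
\label{eq:key}
\int_{N\cap\D}|\nabla v_B|^2dA\le M(B,N)\,E(u)
\end{equation}
for compact $N\subset\overline{\D}\setminus(I\cup J)$. So if $E(u)<\infty$, then $v_B\in W^{1,2}(\Delta\cap\D)$ for small disks $\Delta$ centered on the sides of $B$, and $v_B$ has a trace on these sides.

\begin{definition}
A position map $u$ is \emph{admissible} if $E(u)<\infty$ and, for every box $B$, the trace of $v_B$ is $\mu(B)$ on the left side and $0$ on the right side.
\end{definition}

\begin{lem}
\label{lem:family}
If a crosscut family with Dirichlet integral $D<\infty$ realizes $\mu$, then there is an admissible map $u$ with $E(u)\le D$.
\end{lem}

\begin{proof}
Take each crosscut $c$ with both orientations, and let $L_c$ be the component of $\D\setminus c$ on its left. Let $u_z$ be the image under $c\mapsto c^*$ of the restriction of $\sigma$ to $\{c:z\in L_c\}$. This is equivariant. Crosscuts have zero area, so almost every $z$ misses almost every $c$, and then $u_z+\bar u_z=\mu$. If $(c^*,d^*)\in O$, then each of the disjoint crosscuts $c,d$ lies to the right of the other, so $L_c\cap L_d=\emptyset$. Hence $u_z$ is a position.

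We have $v_B=\int_{c^*\in B}\mathbf 1_{L_c}\,d\sigma(c)$. For a smooth vector field $V$ with compact support in $\D$, Green's formula on each $L_c$ and (\ref{eq:coarea}) give
$$
\Big|\int_{\D}v_B\operatorname{div}V\,dA\Big|\le\int\Big(\int_c|V|\,ds\Big)d\sigma(c)\le\int_{\D}|V|\rho\,dA .
$$
Thus $v_B\in W^{1,2}_{loc}$ and $|\nabla v_B|\le\rho$. It follows that $|\nabla u|\le\rho$ and $E(u)\le D$. Finally, as $z$ tends to a point of the left side of $B$, we have $\mathbf 1_{L_c}(z)\to1$ whenever $c^*\in B$. By dominated convergence $v_B(z)\to\mu(B)$. In the same way $v_B\to0$ on the right side.
\end{proof}

\section{Existence of the differential}
\label{sec:exist}

In this section, $\mu$ is a measured lamination that has at least one admissible map.

\begin{prop}
\label{prop:min}
There is an admissible map $u$ of least energy, and $\varphi_u\in A(X)$.
\end{prop}

\begin{proof}
Let $u^n$ be a minimizing sequence. After passing to a subsequence, the metrics $|\nabla u^n|$ converge weakly in $L^2(X)$ to a metric $\rho$ with $\int_X\rho^2dA\le\inf E$. By Rellich's theorem we may also assume that each $v^n_{B_k}$ converges almost everywhere.

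By Lemma \ref{lem:position}, the restrictions of two positions $\nu,\nu'$ to a box $B$ differ by $|\nu(B)-\nu'(B)|$ in total variation. So for almost every $z$, the measures $u^n_z$ converge in total variation on compact sets. The limit $u_z$ is a position, and it is equivariant.

For any box $B$, the functions $v^n_B$ converge to $v_B$ boundedly and almost everywhere. By (\ref{eq:key}) they converge weakly in $W^{1,2}_{loc}(\D)$, and weakly in $W^{1,2}(\Delta\cap\D)$ for small disks $\Delta$ centered on the sides. Hence $v_B$ has the required traces. The inequality $|\nabla v^n_B|\le|\nabla u^n|$ gives $|\nabla v_B|\le\rho$ in the limit. Therefore $u$ is admissible and $E(u)=\inf E$.

Let $V$ be a smooth complex function supported in a small disk of $\D$ that embeds in $X$. For small real $t$, extend $h(z)=z+tV(z)$ equivariantly to the translates of this disk, and by the identity elsewhere. The map $h$ is bi-Lipschitz for the hyperbolic metric and moves points a bounded hyperbolic distance. It is therefore bi-Lipschitz for the Euclidean metric and fixes $S^1$ pointwise. So $u\circ h^{-1}$ is admissible. With $\kappa=h_{\bar z}/h_z$, a change of variables gives
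$$
E(u\circ h^{-1})=\int_X\frac{(1+|\kappa|^2)|\varphi_u|+2\operatorname{Re}(\kappa\varphi_u)}{1-|\kappa|^2}\,dA
=E(u)+2t\operatorname{Re}\int\varphi_uV_{\bar z}\,dA+O(t^2).
$$
The linear term vanishes for every $V$, so $\varphi_u$ is holomorphic by Weyl's lemma.
\end{proof}

\begin{prop}
\label{prop:below}
If $u$ is admissible and $\varphi=\varphi_u$ is holomorphic, then $\mu\le\mu_\varphi$.
\end{prop}

\begin{proof}
It is enough to prove $\mu(B)\le\mu_\varphi(B)$ for boxes. Indeed, every open set is a countable disjoint union of products of half-open arcs, each product is an increasing union of boxes, and $\mu_\varphi$ is outer regular.

Fix $B=I\times J$ with $m=\mu(B)>0$ and put $v=v_B$. Its traces show that $v$ is not constant, so $\varphi\ne0$. Since $|\nabla v|\le|\varphi|^{1/2}$, we may take $v$ locally Lipschitz. In a natural parameter $\nabla u=\pm(0,1)$. Hence $v$ is constant on horizontal trajectories, and it is $1$-Lipschitz in $y$ on vertical arcs.

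Let $\xi$ be a point on a side of $B$, let $b\in\{0,m\}$ be the trace on that side, and put $C_r=\{z\in\D:|z-\xi|=r\}$. We apply the Courant--Lebesgue argument. Extended by the constant $b$ outside $\D$, the function $v$ is of class $W^{1,2}$ near $\xi$. Thus $\sup_{C_r}|v-b|\le\int_{C_r}|\nabla v|\,ds$ for almost every small $r$. By the Cauchy--Schwarz inequality and (\ref{eq:key}),
$$
\int_0^{r_0}\Big(\int_{C_r}|\nabla v|\,ds\Big)^2\frac{dr}{r}\le2\pi\int_{\D\cap\{|z-\xi|<r_0\}}|\nabla v|^2dA<\infty .
$$
So $\sup_{C_r}|v-b|\to0$ along some sequence $r\to0$. A trajectory ending at $\xi$ meets all small $C_r$. Consequently, a regular horizontal trajectory on which $0<v<m$ has both endpoints in $I\cup J$.

Given $0<\epsilon<m/2$, choose such arcs $C^-$ at the right side and $C^+$ at the left side, with $v<\epsilon$ on $C^-$ and $v>m-\epsilon$ on $C^+$. Join $C^-$ to $C^+$ by a path $\alpha$ made of finitely many horizontal and vertical arcs that avoid the zeros of $\varphi$. Almost every $t\in(\epsilon,m-\epsilon)$ has the following two properties.
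\begin{enumerate}
\item[(i)] The function $v$ does not take the value $t$ at a zero of $\varphi$. Thus all horizontal trajectories in $\{v=t\}$ are regular.
\item[(ii)] Each solution of $v\circ\alpha=t$ is interior to a vertical arc, and $v\circ\alpha$ has a non-zero derivative there.
\end{enumerate}
For (ii), note that a Lipschitz function of one variable maps the set where its derivative is zero or undefined to a null set.

For such $t$, the solutions of $v\circ\alpha=t$ are finite in number and each is a change of sign of $v\circ\alpha-t$. Their number is therefore odd. So some trajectory $c\subset\{v=t\}$ crosses $\alpha$ an odd number of times. It misses $C^-$ and $C^+$, and hence it separates them. Its endpoints cannot both lie in $I$, or both in $J$. Thus $c$ joins $I$ to $J$.

Consider all regular horizontal trajectories that join $I$ to $J$ and meet a vertical arc of $\alpha$. Assign each to the first such arc that it meets; by (T1) it meets that arc once. Let $Y_j$ be the resulting subset of the $j$-th arc, and $|Y_j|$ its $y$-measure. The sets $v(Y_j)$ cover almost all of $(\epsilon,m-\epsilon)$. Hence
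$$
\mu_\varphi(B)\ge\sum_j|Y_j|\ge\sum_j|v(Y_j)|\ge m-2\epsilon ,
$$
and we let $\epsilon\to0$.
\end{proof}

\begin{thm}
\label{thm:exist}
If a crosscut family with Dirichlet integral $D<\infty$ realizes $\mu$, then $\mu=\mu_\varphi$ for some $\varphi\in A(X)$ with $\|\varphi\|\le D$.
\end{thm}

\begin{proof}
We may assume $\mu\ne0$. By Lemma \ref{lem:family} and Proposition \ref{prop:min} there is an admissible map $u$ of least energy, and $\varphi=\varphi_u\in A(X)$ has $\|\varphi\|=E(u)\le D$. By Proposition \ref{prop:below}, $\mu=\theta\mu_\varphi$ for a $\Gamma$-invariant function $0\le\theta\le1$ on unoriented geodesics.

Give the regular horizontal trajectories of $\varphi$ the measure $\theta(c^*)\,d\sigma_\varphi(c)$. This is a crosscut family realizing $\mu$, with $\rho(z)=\theta(c_z^*)|\varphi(z)|^{1/2}$, where $c_z$ is the trajectory through $z$. Lemma \ref{lem:family} and the minimality of $u$ give
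$$
\int_X|\varphi|=E(u)\le\int_X\theta(c_z^*)^2|\varphi| .
$$
So $\theta(c^*)=1$ for almost every trajectory $c$, and $\mu=\mu_\varphi$.
\end{proof}

\section{Uniqueness of the differential}
\label{sec:unique}

In this section, $\varphi\in A(X)$ is non-zero. The length-area argument requires that crossing trajectories straighten to crossing geodesics. We claim no novelty for this fact, but include a proof.

\begin{lem}
\label{lem:long}
Let $\xi\in S^1$. Among the horizontal rays that leave a compact vertical arc on a given side and end at $\xi$, almost all have infinite $\varphi$-length. The same holds with the two directions exchanged.
\end{lem}

\begin{proof}
Otherwise, for some $L$, the rays of length at most $L$ have transverse measure $m>0$. Their union $W$ has $\varphi$-area at most $mL$. For small $r$ the arc $C_r=\{z\in\D:|z-\xi|=r\}$ meets all of them, so $m\le\int_{C_r\cap W}|\varphi|^{1/2}ds$. Then $m^2/(2\pi r)\le\int_{C_r\cap W}|\varphi|\,ds$. Integrating in $r$ shows that $W$ has infinite area, a contradiction.
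\end{proof}

\begin{lem}
\label{lem:link}
If a regular horizontal trajectory $c$ meets a regular vertical trajectory $\beta$, then $c^*$ and $\beta^*$ cross.
\end{lem}

\begin{proof}
By (T1), it suffices to show that $c$ and $\beta$ have no common endpoint. Suppose that rays $c^+$ and $\beta^+$ from their intersection point both end at $\xi$. They bound a Jordan domain $S$ whose closure meets $S^1$ only at $\xi$. By (T2) the two opposite rays lie outside $S$. By (T1), a regular horizontal or vertical trajectory that meets $S$ has a ray in $S$, and so it ends at $\xi$.

Using Lemma \ref{lem:long}, we move the corner of $S$ along $c^+$ so that $\beta^+$ has infinite length. By the same lemma, almost every horizontal ray entering $S$ from $\beta^+$ is regular and has infinite length. Let $\Sigma\subset S$ be the union of these rays, with the null set of points on non-regular vertical trajectories removed. Let $y$ be the length along $\beta^+$ and $x$ the length along the rays. Then $(x,y)$ identifies $\Sigma$ with almost all of the quadrant $(0,\infty)^2$, and it preserves area.

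The regular horizontal trajectories ending at $\xi$ are linearly ordered from left to right. For such a trajectory $c'$, let $y(c')$ be the signed transverse measure of those lying between $c$ and $c'$. It is finite, since they all cross a compact path from $c$ to $c'$. Define $x(\beta')$ in the same way for vertical trajectories ending at $\xi$. With suitable signs, these functions agree with the coordinates on $\Sigma$, because the trajectories in between are exactly those that cross the corresponding coordinate segment.

The stabilizer $\Gamma_\xi$ of $\xi$ is trivial or cyclic, and it preserves both orders and both measures. It therefore changes $(x,y)$ by integer multiples of a single vector $\tau$. Some subset of the quadrant of infinite area contains no two distinct points differing by a multiple of $\tau$: take a thin horizontal or vertical half-strip. The corresponding set $\Sigma'\subset\Sigma$ meets each $\Gamma_\xi$-orbit at most once.

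If $z$ and $\gamma z$ lie in $\Sigma'$ for some $\gamma\in\Gamma$, then $\gamma^{-1}\xi$ is one of the two endpoints of the horizontal trajectory through $z$. So $\Sigma'$ meets each $\Gamma$-orbit at most twice. Its area is then at most $2\|\varphi\|$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:unique}
If $\psi\in A(X)$ and $\mu_\psi=\mu_\varphi$, then $\psi=\varphi$.
\end{thm}

\begin{proof}
Clearly $\psi\ne0$, and by symmetry we may assume $\|\psi\|\le\|\varphi\|$. Let $x+iy$ be a natural parameter of $\varphi$, and let $v$ be the imaginary part of a natural parameter of $\psi$. Let $F$ be a Borel fundamental domain for $\Gamma$. The area formula for the local maps $(x,v)$ gives
$$
\int_X|v_y|\,dx\,dy=\iint\#(c\cap\beta\cap F)\,d\sigma_\psi(c)\,d\sigma_{-\varphi}(\beta).
$$
Keep only the pairs for which $c^*$ and $\beta^*$ cross, and call the crossing point $p(c,\beta)$. For these pairs $c\cap\beta\ne\emptyset$. The group $\Gamma$ preserves the measure on triples $(c,\beta,q)$ with $q\in c\cap\beta$, and both $\{q\in F\}$ and $\{p(c,\beta)\in F\}$ are fundamental domains for this action. They have the same measure, so
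\begin{equation}
\label{eq:count}
\int_X|v_y|\,dx\,dy\ge(\mu_\psi\times\mu_{-\varphi})\{(g,h):\text{$g$ and $h$ cross at a point of $F$}\},
\end{equation}
where the geodesics are unoriented.

If we take $\varphi$ in place of $\psi$, then (\ref{eq:count}) is an equality, by (T1) and Lemma \ref{lem:link}. Since $\mu_\psi=\mu_\varphi$, the right-hand side of (\ref{eq:count}) is therefore $\|\varphi\|$. Hence
$$
\int_X\big[v_x^2+(|v_y|-1)^2\big]dx\,dy=\|\psi\|-2\int_X|v_y|\,dx\,dy+\|\varphi\|\le\|\psi\|-\|\varphi\|\le0 .
$$
Thus $\nabla v=(0,\pm1)$, which means that $\psi=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu=\mu_\varphi$, then the horizontal foliation of $\varphi$ realizes $\mu$ and has Dirichlet integral $\|\varphi\|$. The converse follows from Theorem \ref{thm:exist}. Uniqueness is Theorem \ref{thm:unique} when $\mu\ne0$, and only $\varphi=0$ realizes $\mu=0$.
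\end{proof}

\section{Surfaces with bounded geometry}
\label{sec:bounded}

Let $X_0$ be the complement in $X$ of the cusp neighborhoods bounded by horocycles of length $1$. In this section $X$ has \emph{bounded geometry}: on $X_0$, the injectivity radius has positive lower and upper bounds. Lengths and distances are now hyperbolic, and constants depend only on $X$ and the curves $\gamma_k$. The \emph{intersection number} $i(\gamma,\mu)$ is the transverse $\mu$-measure of $\gamma$.

\begin{definition}
Simple closed geodesics $\{\gamma_k\}$ \emph{partition $X$ into bounded shapes} if there is $L$ such that
\begin{enumerate}
\item[(a)] each $\gamma_k$ has length at most $L$, and each unit ball meets at most $L$ of them;
\item[(b)] each geodesic segment of length $L$ in $X_0$ crosses some $\gamma_k$ transversely.
\end{enumerate}
\end{definition}

Let us check this for the curves of \cite[\S3]{S}. There the cuffs $\alpha_n$ cut $X$ into pairs of pants and planar parts tiled by right-angled hexagons. The lengths of cuffs and of hexagon sides are bounded above and below. A cuff that borders no planar part is crossed by a curve $\beta_n$. For each hexagon side $s$ joining two cuffs, a curve $\beta_s$ follows $s$ and crosses both cuffs. These curves have bounded length, which gives (a).

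Every cuff is crossed by some $\beta_n$ or $\beta_s$. These curves therefore cut each pair of pants into disks and once-punctured disks of bounded perimeter, in which geodesic segments of $X_0$ have bounded length. In a planar part, a long segment crosses some side $s$ far from its own ends. In $\D$, the side $s$ and a bounded arc of $\beta_s$ join the same two lifted cuffs, and together with two arcs of those cuffs they form a loop of bounded length. The segment meets $s$ only once, so it also crosses $\beta_s$ or a cuff. This gives (b).

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
For necessity we use collars, as in \cite[\S4]{S}. Let $\mu=\mu_\varphi$. By (a) and the collar lemma \cite{Buser}, the $\gamma_k$ have embedded collars $Q_k$ of a fixed width, with bounded area and bounded overlap. In $\D$, a trajectory whose geodesic crosses a lift of $\gamma_k$ must cross every curve equidistant from that lift. So each equidistant curve in $Q_k$ has $\varphi$-length at least $i(\gamma_k,\mu)$. Integrating across the collar and applying the Cauchy--Schwarz inequality gives $i(\gamma_k,\mu)^2\le C\int_{Q_k}|\varphi|$. The sum over $k$ is finite.

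Conversely, assume that the sum is finite. We put $\mu$ in normal position with respect to a triangulation. A simple geodesic that does not run into a puncture stays outside the cusp neighborhoods bounded by horocycles of length $2$. Thus the leaves lie in $X_0$, at a definite distance from its boundary. For small $\epsilon$, the Delaunay triangulation of a maximal $\epsilon$-separated subset of $X_0$ covers a neighborhood of the leaves by geodesic triangles with sides in $[\epsilon,2\epsilon]$ and angles bounded below. Perturb it slightly so that no vertex lies on a leaf of positive measure.

For an edge $e$, let $w(e)$ be the measure of the leaves that cross a fixed lift of $e$. By (b), each of these leaves crosses a lift of some $\gamma_k$ within distance $L$ of that edge. By (a) and the lower bound on the injectivity radius, only boundedly many periods of lifted curves come that close. Thus $w(e)\le C\sum i(\gamma_k,\mu)$, summed over the boundedly many $\gamma_k$ near $e$. Each $\gamma_k$ is near boundedly many edges, so
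$$
\sum_ew(e)^2\le C'\sum_ki(\gamma_k,\mu)^2<\infty .
$$

Almost every leaf that meets a lifted triangle $PQR$ cuts off one of its vertices. Let $p,q,r$ be the measures of the three groups of leaves, so that $w(PQ)=p+q$, and so on. Identify the triangle with a Euclidean equilateral triangle by a uniformly bi-Lipschitz diffeomorphism that is proportional to arclength on each edge. Let $\lambda_P,\lambda_Q,\lambda_R$ be the barycentric coordinates. If $p>0$, foliate the corner $\{v_P\le p\}$ by the level segments of
$$
v_P=w(PQ)\lambda_Q+w(PR)\lambda_R ,
$$
and do the same at $Q$ and $R$. The three corners have disjoint interiors. Each edge $e$ receives the uniform measure of mass $w(e)$ from both adjacent triangles. So the corners fit together into a partial measured foliation $\mathcal F$ on $X$, with Dirichlet integral at most $C''\sum_ew(e)^2$.

Parametrize the leaves crossing $e$ monotonically by $t\in(0,w(e))$, according to their measure. Parametrize the points of $e$ by the transverse measure of $\mathcal F$. In each triangle, the leaves and the level segments match the parameters on two edges in the same way. So for all but countably many $t$, the trajectory with parameter $t$ crosses the same sequence of edges as the leaf with parameter $t$. It stays within bounded distance of that leaf and has the same endpoints. Thus $\mathcal F$ realizes $\mu$, and Theorem \ref{thm:main} applies.
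\end{proof}

\begin{rem}
\label{rem:puncture}
A single weighted leaf joining two punctures meets only finitely many $\gamma_k$, but no $\varphi\in A(X)$ realizes it. By Lemma \ref{lem:long}, the trajectories corresponding to one lift of the leaf would fill a set of infinite area. This set would embed in $X$, since the lift has trivial stabilizer.
\end{rem}

\end{document}
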